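\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\ELIHF}{\ensuremath{\mathcal{ELIHF}}}
\newcommand{\ELIF}{\ensuremath{\mathcal{ELIF}}}
\newcommand{\dlc}{\ensuremath{\mathsf{DelayC}_{\mathsf{lin}}}}
\newcommand{\cdlin}{\ensuremath{\mathsf{CD}{\circ}\mathsf{Lin}}}
\newcommand{\func}{\mathsf{func}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}

\title{Answer Enumeration with Functional Roles:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
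Lutz and Przyby{\l}ko classified ontology-mediated queries with functional roles according to whether their answers can be enumerated with linear preprocessing and constant delay. The criterion refers to an extension $q^+$ of the conjunctive query. We give a short proof of their upper bound for complete answers and of their lower bounds for complete and partial answers. All lower bounds come from one reduction, which shows unconditionally that the ontology-mediated query is as hard as $q^+$ is on plain databases. We also show that their upper bound for partial answers fails as stated, unless sparse Boolean matrices can be multiplied in linear time, and we prove it under additional assumptions.
\end{abstract}

An ontology-mediated query (OMQ) evaluates a conjunctive query (CQ) over a database together with an ontology. Since there can be far more answers than facts, one would like to read the database in linear time and then produce the answers with constant delay. Without an ontology, this is possible for CQs that are acyclic and free-connex acyclic, and conditionally impossible for all other self-join free CQs \cite{BDG,BB}. Under unary functional dependencies, the same criterion applies to an extension of the CQ in which each atom also contains the variables that it determines \cite{CK20}.

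Lutz and Przyby{\l}ko \cite{LP23} carried this classification over to description logics with functional roles. If the extension $q^+$ is acyclic and free-connex acyclic, the complete answers can be enumerated efficiently for every \ELIHF\ ontology (their Theorem~1). Otherwise they cannot, under standard hypotheses, provided that the ontology is in \ELIF, the OMQ is non-empty, and the CQ is connected and self-join free (their Theorem~5). This lower bound extends to minimal partial answers, which have wildcards in place of anonymous objects.

The aim of this paper is a short proof of both theorems, with no added assumptions. Most of the effort in \cite{LP23} goes into the lower bounds. There are three reductions, and each pads a database with trees so that the ontology derives enough facts. A match of the query may then lie partly in the database and partly in the trees. Controlling such matches takes an analysis of paths and cycles in each reduction, and a long case distinction to count partial answers.

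We remove these matches altogether by making the database \emph{arc consistent before padding it}. A match that places one variable as intended can then never enter a tree, and every other match is trapped in a single tree. Moreover, soundness has to be checked in only one model, and we choose a model in which all concept names hold everywhere. The result is a single reduction from $q^+$ to the OMQ, after which the hardness arguments involve neither ontologies nor functional roles. For the upper bound, one invariant replaces the case analysis that verifies the universal model in \cite{LP23}.

Several ingredients are borrowed. From \cite{LP23} we keep the constants that pair a variable with a partial assignment, the padding by trees, the maximal successor types, and the use of Horn formulas. Finite query-directed models go back to \cite{BOSX}, and the reduction from $q$ to $q^+$ to \cite{CK20}. Without ontologies, a reduction from the unconstrained extension appears in \cite{CTGKR}; see \cite{DMPSS} for non-unary dependencies. Closest in spirit is the work of Carmeli, Lutz, and Przyby{\l}ko \cite{CLP}, who filter and then tag databases that must satisfy tuple-generating dependencies, a setting with constraints in place of certain answers. Linear-time arc consistency is due to \cite{MH}, and we buffer outputs as in the Cheater's Lemma of \cite{CK21}.

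One further statement of \cite{LP23}, the upper bound for minimal partial answers (their Theorem~2), is not reproved as stated. Section~\ref{sec:partial} shows that it contradicts the matrix multiplication hypothesis used in the same paper, and proves a restricted version.

\section{Preliminaries}

A \emph{role} is a role name $r$ or its inverse $r^-$, and $r^-(a,b)$ stands for $r(b,a)$. We take \ELIHF\ \emph{ontologies} in the usual normal form, which does not affect answers \cite{BHLS,LP23}. They are finite sets of statements
\[
\top\sqsubseteq A,\quad A_1\sqcap A_2\sqsubseteq A,\quad A_1\sqsubseteq\exists R.A_2,\quad \exists R.A_1\sqsubseteq A_2,\quad R\sqsubseteq S,\quad \func(R)
\]
with concept names $A,A_1,A_2$ and roles $R,S$. In \ELIF, statements $R\sqsubseteq S$ are not allowed. A role $R$ is \emph{functional} if the ontology entails $\func(R)$.

An \emph{instance} is a non-empty set of facts $A(c)$, $\top(c)$, and $r(c,c')$, and a \emph{database} is a finite instance. Instances also serve as interpretations, so distinct constants denote distinct elements. The \emph{label} $M_d$ of an element $d$ is the set of concept names that hold at $d$. If $R(d,e)$ holds, then $e$ is an \emph{$R$-successor} of $d$.

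\paragraph{Ontology-Mediated Queries.}
A CQ $q(\bar x)$ is a conjunction of atoms with \emph{answer variables} $\bar x$; its other variables are \emph{quantified}. The set $q(\Imc)$ consists of the tuples $h(\bar x)$ with $h$ a homomorphism from $q$ to $\Imc$. The CQ is \emph{self-join free} if its atoms have distinct relation symbols. An OMQ $Q(\bar x)=(\Omc,\Sigma,q)$ consists of an ontology, a data signature, and a CQ over concept and role names. We only consider symbols that occur in $Q$. A tuple of constants from a $\Sigma$-database $\Dmc$ is a \emph{complete answer} if it belongs to $q(\Imc)$ for all models $\Imc$ of $\Dmc$ and $\Omc$. We call $Q$ \emph{non-empty} if it has a complete answer on some $\Sigma$-database that is satisfiable w.r.t.\ $\Omc$.

\paragraph{Partial Answers.}
A \emph{wildcard tuple} $\bar p$ consists of constants from $\Dmc$ and wildcards. Either there is a single wildcard $*$, or there are multi-wildcards $*_1,*_2,\dots$, numbered by first occurrence. We write $\bar a\preceq\bar p$ if $\bar a$ agrees with $\bar p$ wherever $\bar p$ has a constant and, for multi-wildcards, $p_i=p_j$ implies $a_i=a_j$. A wildcard tuple $\bar p$ is a \emph{partial answer} if every model $\Imc$ of $\Dmc$ and $\Omc$ has some $\bar a\in q(\Imc)$ with $\bar a\preceq\bar p$. \emph{Minimal} partial answers are minimal w.r.t.\ $\preceq$. The complete answers are the partial answers without wildcards, and they are minimal.

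\paragraph{Enumeration.}
The OMQ is fixed. Enumeration is in \dlc\ if, after preprocessing in time $O(\|\Dmc\|)$, the answers can be output without repetition and with constant delay. It is in \cdlin\ if the output phase also needs only constant extra memory. As in \cite{LP22,LP23}, we use a RAM with constant-time lookup tables indexed by tuples of bounded length.

\paragraph{Acyclic CQs.}
Here atoms may have any arity. A CQ is \emph{acyclic} if its atoms can be arranged in a tree, a \emph{join tree}, in which the atoms containing any given variable are connected. It is \emph{free-connex acyclic} if it is acyclic after adding an atom on its answer variables. In its \emph{Gaifman graph}, two variables are adjacent if they share an atom. A \emph{bad path} is a chordless path $y_0,\dots,y_k$, $k\ge2$, in this graph on which exactly $y_0$ and $y_k$ are answer variables. We use the following classical results.

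\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item A CQ is acyclic iff its Gaifman graph has no chordless cycle of length at least four and every clique is contained in an atom \cite{BFMY}.
\item An acyclic CQ is free-connex acyclic iff it has no bad path \cite{BDG}.
\item If a CQ is acyclic and free-connex acyclic, then enumerating its answers is in \cdlin. After linear preprocessing, one can also test in constant time whether a tuple is an answer \cite{BDG,BGS}.
\end{enumerate}
\end{fact}

\paragraph{Extensions.}
A \emph{functional edge} of $q$ leads from $x$ to $y$ if $q$ has an atom $R(x,y)$ with $R$ functional. Let $x^+$ be the set of variables reachable from $x$ along functional edges, including $x$. For an atom $\alpha$, let $\alpha^+$ be the union of these sets over the variables of $\alpha$, and define $\bar x^+$ likewise. The \emph{extension} $q^+$ has, for each atom $\alpha$ of $q$, an atom on $\alpha^+$ with a fresh relation symbol. We write $q^+(\bar x^+)$ or $q^+(\bar x)$ to indicate its answer variables.

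We view a database $\Emc$ for $q^+$ as a family of sets $E_\alpha$ of maps with domain $\alpha^+$. No dependencies are imposed on it. A \emph{match} in $\Emc$ is a map $g$ on $\var(q)$ with $g|_{\alpha^+}\in E_\alpha$ for all $\alpha$.

\section{Upper Bounds}

\begin{theorem}[{\cite[Theorem~1]{LP23}}]\label{thm:upper}
Let $Q(\bar x)=(\Omc,\Sigma,q)$ with $\Omc$ in \ELIHF. If $q^+(\bar x^+)$ is acyclic and free-connex acyclic, then enumerating the complete answers to $Q$ is in \cdlin.
\end{theorem}

We first eliminate the ontology.

\begin{proposition}\label{prop:finite}
In linear time, one can decide whether a $\Sigma$-database $\Dmc$ is satisfiable w.r.t.\ $\Omc$ and, if so, compute a database $\Umc_0\supseteq\Dmc$ such that
\begin{enumerate}
\item every functional role is a partial function in $\Umc_0$, and
\item a wildcard tuple $\bar p$ is a partial answer to $Q$ on $\Dmc$ iff $\bar a\preceq\bar p$ for some $\bar a\in q(\Umc_0)$.
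\end{enumerate}
\end{proposition}

For a set $M$ of concept names, let $M(x)$ be the conjunction of all $A(x)$ with $A\in M$. A \emph{rule} is an implication that holds in all models of $\Omc$ and has one of the forms
\[
M(x)\to A(x),\qquad M(x)\wedge R(x,y)\to A(y),\qquad M(x)\wedge R(x,y)\to S(x,y).
\]
A \emph{requirement} of $M$ is a pair $(\rho,N)$ of a non-empty set of roles and a set of concept names that is componentwise maximal with the following property: in every model of $\Omc$, every element $d$ that satisfies $M$ has a \emph{witness}, that is, an element that satisfies $N$ and is an $R$-successor of $d$ for all $R\in\rho$. There are finitely many rules and requirements. They do not depend on $\Dmc$, and they are computable since CQ entailment is decidable \cite{EGOS}.

Let $\widehat\Dmc$ be the closure of $\Dmc$ under the rules. The rules need to be instantiated only with single constants and with pairs that share a fact of $\Dmc$. Hence $\widehat\Dmc$ is the least model of a propositional Horn formula of linear size, which can be computed in linear time \cite{DG}. Every model of $\Dmc$ and $\Omc$ contains $\widehat\Dmc$. So $\Dmc$ is unsatisfiable if $\widehat\Dmc$ violates a functionality assertion. Assume that it violates none.

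Starting from $\widehat\Dmc$, visit the elements breadth first. Whenever the current element $d$ has no witness for a requirement $(\rho,N)$ of $M_d$, give it a fresh \emph{child} $d'$ with label $N$ and facts $R(d,d')$ for $R\in\rho$. The new elements are called \emph{nulls}, and the limit is $\Umc$. For a constant $a$, let $T_a$ be the tree formed by $a$ and its descendants, with their labels.

\begin{lemma}\label{lem:univ}
$\Umc$ is a model of $\Dmc$ and $\Omc$. If an element $e$ satisfies $M_a$ in a model $\Jmc$ of $\Omc$, then there is a homomorphism from $T_a$ to $\Jmc$ that maps $a$ to $e$.
\end{lemma}

\begin{proof}
The homomorphism is built top down by choosing witnesses in $\Jmc$. For the first claim, we show that adding a child $d'$ to $d$ preserves the following invariant: all rules and all functionality assertions are satisfied.

Suppose that $R\in\rho$ is functional and that $d$ already has an $R$-successor $e$. Then $M_d(x)\wedge R(x,y)\to A(y)$ and $M_d(x)\wedge R(x,y)\to S(x,y)$ are rules for all $A\in N$ and $S\in\rho$. So $e$ is a witness, and $d'$ would not have been added. As $d'$ has only one neighbor, functionality is preserved.

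A rule application that involves $d'$ takes its premises from $M_d$, $\rho$, and $N$. Its conclusion therefore holds, in every model of $\Omc$, for every element that satisfies $M_d$ and every witness of it. If the conclusion is a concept fact about $d$, it is present by a rule of the first form. Otherwise it is present by maximality of $(\rho,N)$.

In the limit, the invariant accounts for all statements of $\Omc$ except those of the form $A_1\sqsubseteq\exists R.A_2$. These hold because $(\{R\},\{A_2\})$ extends to a requirement of every label that contains $A_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Lemma~\ref{lem:univ}, $\Dmc$ is satisfiable iff $\widehat\Dmc$ violates no functionality assertion. In that case $\Umc$ is a model, and it maps to every model by a homomorphism that fixes the constants. So Points~1 and~2 hold for $\Umc$, and it remains to truncate it.

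The \emph{kind} of a null consists of its parent's label and the requirement for which it was created. By maximality, a child is a witness for no other requirement of its parent. The kind of a null thus determines the kinds of its children, and so its subtree. If there are $L$ kinds, then every kind that occurs does so at depth at most $L$, since a repetition on a branch can be cut out. Let $\Umc_0$ be the restriction of $\Umc$ to depth $L+|\var(q)|$. It arises from $\widehat\Dmc$ by attaching trees of bounded size and can be computed in linear time.

Consider a connected component of the image of a homomorphism from $q$ to $\Umc$. If it contains a constant, it lies in $\Umc_0$. Otherwise we move it into $\Umc_0$ by replacing its topmost null with one of the same kind and depth at most $L$. This preserves constants and equalities, and hence the relation $\bar a\preceq\bar p$.
\end{proof}

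The passage from $q$ to $q^+$ follows \cite{CK20,LP23}.

\begin{lemma}\label{lem:ext}
Given a database $\mathcal F$ in which the functional roles are partial functions, and a set of permitted values for each variable, one can compute in linear time a database $\Emc$ for $q^+$ whose matches are the homomorphisms from $q$ to $\mathcal F$ that use only permitted values.
\end{lemma}

\begin{proof}
Let $E_\alpha$ consist of the homomorphisms to $\mathcal F$, with permitted values, from the restriction of $q$ to $\alpha^+$. The matches are then as claimed. Each member of $E_\alpha$ is determined by the image of $\alpha$, and it is found from that fact in constant time by following functional edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\Dmc$ is unsatisfiable, output all tuples of constants. Otherwise apply Lemma~\ref{lem:ext} to $\Umc_0$, permitting only constants of $\Dmc$ for the variables in $\bar x$. Enumerate the answers to $q^+(\bar x^+)$ by Fact~\ref{fact} and project them to $\bar x$. This gives the complete answers by Proposition~\ref{prop:finite}. There are no repetitions, because the values of $\bar x$ determine those of $\bar x^+$.
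\end{proof}

\section{Lower Bounds}

The \emph{$(k+1,k)$-hyperclique problem} asks whether a $k$-uniform hypergraph has $k+1$ vertices any $k$ of which form a hyperedge. For $k=2$, this is triangle detection. In \emph{sparse Boolean matrix multiplication (spBMM)}, the factors and the product are lists of their $1$-entries.

\begin{theorem}[{cf.\ \cite[Theorem~5]{LP23}}]\label{thm:lower}
Let $Q(\bar x)=(\Omc,\Sigma,q)$ be non-empty, with $\Omc$ in \ELIF\ and $q$ connected and self-join free. Suppose that enumeration is in \dlc\ for the complete answers to $Q$, or for its minimal partial answers with a single wildcard or with multi-wildcards.
\begin{enumerate}
\item If $q^+$ is not acyclic, then for some $k\ge2$ the $(k+1,k)$-hyperclique problem can be solved in time linear in the number of hyperedges.
\item If $q^+(\bar x^+)$ is acyclic but not free-connex acyclic, then spBMM can be solved in time $O(|M_1|+|M_2|+|M_1M_2|)$.
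\end{enumerate}
\end{theorem}

In \cite{LP23}, Point~1 concludes that triangles can be detected in linear time or that the hyperclique conjecture fails, which postulates time $n^{k+1-o(1)}$ on $n$ vertices for $k\ge3$. This follows from our formulation. We state the running time because that conjecture has recently been refuted \cite{ALPPW,Fischer}. The refutation does not extend to time linear in the number of hyperedges \cite{Fischer}.

The theorem rests on the following reduction.

\begin{proposition}\label{prop:transfer}
Under the assumptions of Theorem~\ref{thm:lower}, enumerating the answers to $q^+(\bar x^+)$ on arbitrary databases is in \dlc.
\end{proposition}

\paragraph{Completions.}
Take an instance that satisfies the functionality assertions of $\Omc$. As long as some element has no $R$-successor for some role $R$, give it a fresh child as an $R$-successor, proceeding breadth first. Then make all concept names true everywhere. The resulting \emph{completion} still satisfies the functionality assertions, and every concept holds at each of its elements. As $\Omc$ has no role inclusions, the completion is a model of $\Omc$.

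\begin{lemma}\label{lem:elif}
Let $\Omc$ be in \ELIF, let $q$ be self-join free, and let $\Umc$ be constructed from a satisfiable database $\Dmc$ as in Lemma~\ref{lem:univ}.
\begin{enumerate}
\item All role facts of $\Umc$ between constants belong to $\Dmc$, and each null is joined to its parent by a single fact.
\item Let $h$ be a homomorphism from $q$ to $\Umc$ and $W$ the set of variables that it maps to constants. Each connected component $K$ of $q-W$ is mapped into some $T_a$. At most one atom joins $K$ to $W$, and its variable in $W$ is mapped to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the completion of a single element, all elements satisfy all concept names and have successors for all roles, but no pair satisfies two distinct roles. So rules of the third form have $S=R$, and requirements have $|\rho|=1$. This gives Point~1. For Point~2, $K$ is mapped to the subtree of one child of a constant $a$. Every atom that joins $K$ to $W$ is mapped to the single fact between $a$ and this child. By self-join freeness, there is at most one such atom.
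\end{proof}

\paragraph{The Reduction.}
Let $\Emc$ be a database for $q^+$. We construct a $\Sigma$-database $\Dmc$ in three steps.

\smallskip\noindent\textbf{Step 1: Pruning.}
Delete $t\in E_\alpha$ whenever there are a variable $x$ of $\alpha$ and an atom $\beta$ of $q$ containing $x$ such that no member of $E_\beta$ agrees with $t$ on $x^+$. Repeat this exhaustively. No match is lost. The process takes linear time if we keep, for all $\beta$, $x$, and $f$, the list and the number of the remaining members of $E_\beta$ that restrict to $f$ on $x^+$. If some $E_\alpha$ becomes empty, there are no answers and we stop. Otherwise,
\[
V_x=\{t|_{x^+}\mid t\in E_\alpha\}\quad\text{is the same set for all atoms $\alpha$ of $q$ that contain $x$.}\tag{$*$}
\]

\smallskip\noindent\textbf{Step 2: Tagging.}
The \emph{core} has the elements $\langle x,f\rangle$ with $x\in\var(q)$ and $f\in V_x$, where $x$ is called the \emph{tag}. Its role facts are
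\[
r(\langle x,t|_{x^+}\rangle,\langle y,t|_{y^+}\rangle)\qquad\text{for all atoms $\alpha=r(x,y)$ of $q$ and all $t\in E_\alpha$,}
\]
whether or not $r\in\Sigma$. The core satisfies the functionality assertions. Indeed, all $R$-facts stem from a single atom $R(x,y)$. If $R$ is functional, then $y^+\subseteq x^+$, so the first argument of such a fact determines the second.

\smallskip\noindent\textbf{Step 3: Padding.}
Let $\Imc$ be the completion of the core. It consists of the core with one \emph{tree} rooted at each core element. Let $m$ be the number of concept names in $Q$. The database $\Dmc$ consists of the $\Sigma$-facts and $\top$-facts of $\Imc$ on the elements of depth at most $m$. Each tree contributes a bounded number of facts, so $\Dmc$ can be computed in time $O(\|\Emc\|)$. Note that $\Imc$ is a model of $\Dmc$ and $\Omc$.

\smallskip
For a match $g$ in $\Emc$, put $\hat g(x)=\langle x,g|_{x^+}\rangle$. The tuple $\hat g(\bar x)$ is just an encoding of $g(\bar x^+)$. The next two lemmas show that these tuples are answers and that there are few others.

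\begin{lemma}\label{lem:complete}
For every match $g$, the tuple $\hat g(\bar x)$ is a complete answer to $Q$ on $\Dmc$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the set of concept names in $\Sigma$. Obtain $\Gamma_{i+1}$ from $\Gamma_i$ by adding $A$ whenever there is a rule $M(x)\to A(x)$ or $M(x)\wedge R(x,y)\to A(y)$ with $M\subseteq\Gamma_i$ and $R$ a role over $\Sigma$. This sequence is stable from $\Gamma_m$ on.

Let $\Jmc$ be a model of $\Dmc$ and $\Omc$. Every element of $\Dmc$ of depth less than $m$ has an $R^-$-successor in $\Dmc$ for each role $R$ over $\Sigma$. By induction on $i$, the elements of depth at most $m-i$ thus satisfy $\Gamma_i$ in $\Jmc$. In particular, all core elements satisfy $\Gamma_m$.

Since $Q$ is non-empty, there are a satisfiable $\Sigma$-database $\Dmc'$ and a homomorphism $h$ from $q$ to its model $\Umc'$ from Lemma~\ref{lem:univ} such that the set $W$ of variables mapped to constants contains $\bar x$. By Lemma~\ref{lem:elif}, the role facts between constants of $\Umc'$ are over $\Sigma$. Consequently, the labels of these constants are contained in $\Gamma_m$.

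We map $q$ to $\Jmc$, using $\hat g$ on $W$. Concept atoms within $W$ are satisfied because they use names from $\Gamma_m$. Role atoms within $W$ are over $\Sigma$, so they are sent to core facts that belong to $\Dmc$. Now let $K$ be a component of $q-W$, mapped by $h$ into $T_a$. By Lemma~\ref{lem:elif}, at most one atom joins $K$ to $W$. Let $x$ be its variable in $W$, or any variable if there is no such atom. As $\hat g(x)$ satisfies $\Gamma_m\supseteq M_a$, Lemma~\ref{lem:univ} gives a homomorphism from $T_a$ to $\Jmc$ that maps $a$ to $\hat g(x)$. On $K$, we use its composition with $h$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $h$ be a homomorphism from $q$ to $\Imc$. Either $h=\hat g$ for a match $g$, or $h$ maps $q$ into a single tree and no variable $x$ to an element with tag $x$.
\end{lemma}

\begin{proof}
Call $x$ \emph{placed} if $h(x)$ has tag $x$. By self-join freeness, a role atom can be mapped to a role fact of the core only if its variables are placed. So if no variable is placed, the connected query $q$ is mapped into one tree.

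Let $x$ be placed and let $R(x,y)$ be an atom of $q$. By $(*)$, $h(x)$ has an $R$-successor in the core, so the completion gave it no further one. The atom is therefore mapped to a core fact, and $y$ is placed. By connectedness, all variables are placed, say $h(x)=\langle x,f_x\rangle$. Moreover, for each role atom $\alpha=r(x,y)$, some $t\in E_\alpha$ restricts to both $f_x$ and $f_y$.

Put $g(x)=f_x(x)$. If a functional edge leads from $x$ to $y$, then $f_y$ is a restriction of $f_x$. Following such edges gives $f_x(z)=f_z(z)=g(z)$ for all $z\in x^+$. Hence $g|_{\alpha^+}=t\in E_\alpha$ for each role atom $\alpha$, and $g|_{\alpha^+}=f_x\in V_x=E_\alpha$ for each concept atom $\alpha=A(x)$. So $g$ is a match and $h=\hat g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Run the algorithm for $Q$ on $\Dmc$. By Lemma~\ref{lem:complete}, it outputs every $\hat g(\bar x)$. Conversely, let $\bar p$ be an output. As $\Imc$ is a model, $h(\bar x)\preceq\bar p$ for some homomorphism $h$ from $q$ to $\Imc$. If $h=\hat g$, then $\bar p=\hat g(\bar x)$ by minimality of $\bar p$. Otherwise, call $\bar p$ \emph{spurious}.

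Assume first that $\bar x$ is non-empty. By Lemma~\ref{lem:sound}, an output is spurious iff its first entry does not carry the tag $x_1$. Also, the constants of a spurious output all come from one tree, so the number of spurious outputs is at most some $s\in O(\|\Emc\|)$. Compute the first $s$ outputs during preprocessing and store the non-spurious ones in a queue. Then alternately compute one more output, queue it unless it is spurious, and emit a decoded tuple from the queue. The queue cannot run empty before the algorithm for $Q$ has finished, at which point we emit the rest.

Now let $\bar x$ be empty. Suppose that $q$ has a cycle, counting loops and parallel atoms. A homomorphism into a tree of $\Imc$ would send its atoms to pairwise distinct edges, which is impossible. So there is no spurious output, and the algorithm decides whether a match exists.

If $q$ has no cycle, then the incidence graph of its variables and atoms is a tree. Label its nodes $x$ and $\alpha$ with $x^+$ and $\alpha^+$. The nodes whose label contains $z$ are connected to $z$ along functional paths. Contracting each variable into an adjacent atom thus yields a join tree of $q^+$, and Fact~\ref{fact} applies.
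\end{proof}

What remains are the classical reductions for CQs without ontologies \cite{BDG,BB,BGS}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:transfer}, we can enumerate the answers to $q^+(\bar x^+)$ in \dlc. By Fact~\ref{fact}, $q^+(\bar x^+)$ has one of the following three obstructions $Y=\{y_0,\dots,y_k\}$, where the first two belong to Point~1 and the third to Point~2. In each case we build a database $\Emc$ of linear size. Variables outside $Y$ always receive the value $0$, so we specify $E_\alpha$ only on $Y\cap\alpha^+$.

\emph{$Y$ is a minimal clique not contained in an atom.} Then $k\ge2$, and the sets $Y\cap\alpha^+$ are proper subsets of $Y$ that include all subsets of size $k$. Given a $k$-uniform hypergraph, let $E_\alpha$ consist of the injections from $Y\cap\alpha^+$ into a hyperedge. The matches are the ordered hypercliques of size $k+1$.

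\emph{$Y$ is a chordless cycle of length at least four.} Each atom meets $Y$ in at most two variables, which are then consecutive. We may therefore prescribe a binary relation over a set $V$ for each consecutive pair, letting a single variable range over $V$. Given a graph on $V$ without isolated vertices, prescribe its edge relation for three pairs and equality for the others. A match exists iff the graph has a triangle.

\emph{$Y$ is a bad path.} In the same way, prescribe $M_1$ for $(y_0,y_1)$, $M_2$ for $(y_{k-1},y_k)$, and equality for the pairs in between, with $V$ the set of indices that occur in the two lists. The answers correspond bijectively to the $1$-entries of $M_1M_2$.
\end{proof}

\section{Upper Bounds for Partial Answers}\label{sec:partial}

Theorem~2 of \cite{LP23} asserts that enumerating minimal partial answers is in \dlc\ whenever $q^+(\bar x)$ is acyclic and free-connex acyclic. This conflicts with the hypothesis on spBMM.

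\begin{proposition}\label{prop:counter}
There is an OMQ with an \ELIF\ ontology such that $q^+(\bar x)$ is acyclic and free-connex acyclic, but enumerating minimal partial answers, of either kind, is not in \dlc\ unless spBMM can be solved in time $O(|M_1|+|M_2|+|M_1M_2|)$.
\end{proposition}

\begin{proof}
We vary the example in \cite[Theorem~4]{LP23}. Let $\Omc=\{A\sqsubseteq\exists f.B,\ \func(f)\}$, $\Sigma=\{A,r,s\}$, and
\[
q(x,z,w)=\exists y_1\exists y_2\; r(x,y_1)\wedge f(y_1,z)\wedge f(y_2,z)\wedge s(y_2,w).
\]
The maximal atoms of $q^+$ are on $\{x,y_1,z\}$ and $\{y_2,w,z\}$. They form a join tree, also when an atom on $\{x,z,w\}$ is inserted between them. Let $\Dmc$ contain $r(a,c)$ and $A(c)$ for $(a,c)\in M_1$, and $s(c,b)$ for $(c,b)\in M_2$. In $\Umc$, every $c$ with $A(c)$ has its own null as an $f$-successor, which forces $y_1$ and $y_2$ to have the same value. The minimal partial answers are thus the tuples $(a,*,b)$, or $(a,*_1,b)$, with $(a,b)\in M_1M_2$.
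\end{proof}

The proof in \cite{LP23} applies to the extended database an algorithm from \cite{LP22} that needs the facts with nulls to form blocks of bounded size. In the example, however, the null below $c$ shares an extended fact with every $r$-predecessor of $c$. We recover the statement for connected CQs in two cases, the second of which covers all OMQs in Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:partial}
Let $Q(\bar x)=(\Omc,\Sigma,q)$ with $\Omc$ in \ELIHF, $q$ connected, and $q^+(\bar x)$ acyclic and free-connex acyclic. Enumerating minimal partial answers, of either kind, is in \dlc\ if
\begin{enumerate}
\item[(a)] no functional edge leads from a quantified variable to an answer variable, or
\item[(b)] $\Omc$ is in \ELIF\ and $q$ is self-join free.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\Dmc$ is satisfiable and $\bar x$ is non-empty, since otherwise all minimal partial answers are complete and the proof of Theorem~\ref{thm:upper} applies. By Proposition~\ref{prop:finite}, we want the minimal tuples among the \emph{wildcard versions} of the tuples in $q(\Umc_0)$, which arise by replacing nulls with wildcards.

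It suffices to produce, with linear preprocessing and constant delay, a list of partial answers that contains all minimal ones, repeats each tuple $O(1)$ times, and orders first occurrences compatibly with $\preceq$. We then discard dominated tuples, an idea also used in \cite{LP22}. Whenever an unmarked tuple $\bar p$ appears, accept it and mark the $O(1)$ tuples $\bar p'\succeq\bar p$. Exactly the minimal tuples are accepted, once each. For some constant $c$, at least $t/c$ of the first $t$ entries are accepted. Reading $c$ entries per output, with a queue, therefore gives constant delay.

\smallskip\noindent\emph{Case (a).}
Suppose that two answer variables are joined by a path with quantified inner variables. Since $q^+(\bar x)$ has no bad path, they lie in a common $\alpha^+$. By (a), the functional paths from $\alpha$ to them consist of answer variables. It follows that $\bar x$ induces a connected subquery of $q$. So in every $\bar a\in q(\Umc_0)$, either all nulls lie in the trees $T_b$ of constants $b$ that occur in $\bar a$, or $\bar a$ consists of nulls from a single tree.

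Go through the proper subsets $P$ of the positions of $\bar x$ by increasing size. Using Lemma~\ref{lem:ext} and Fact~\ref{fact}, enumerate the $\bar a\in q(\Umc_0)$ that have nulls exactly at $P$. For each of them, only $O(1)$ tuples arise by replacing its nulls with nulls from the trees of its constants. Test which of these are in $q(\Umc_0)$, and list their wildcard versions in an order compatible with $\preceq$. At the very end, list in such an order the wildcard versions without constants. They are found during preprocessing by testing the $O(\|\Dmc\|)$ tuples of nulls that lie within one tree.

\smallskip\noindent\emph{Case (b).}
No homomorphism from $q$ to $\Umc_0$ maps two variables to the same null. Otherwise a simple path between them would become a closed walk that repeats no fact and starts with a tree edge, which is a bridge by Lemma~\ref{lem:elif}. The two kinds of wildcards thus make no difference.

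Consider the homomorphisms that map exactly the variables in a set $W\neq\emptyset$ to constants. By Lemma~\ref{lem:elif}, we may assume that each component $K$ of $q-W$ is joined to $W$ by exactly one atom, at a variable $x$. Replace $K$ and this atom with a fresh atom $A_K(x)$. Add $A_K(a)$ to the database if the replaced part can be mapped into $\Umc_0$ with $x$ sent to $a$ and $K$ to nulls of $T_a$. This takes constant time per constant $a$. Call the resulting CQ $q_W$, with the answer variables from $\bar x$ that lie in $W$.

A simple path between variables of $W$ cannot enter any $K$. So the maximal atoms of $q_W^+$ are on the maximal sets of the form $\alpha^+\cap W$. The conditions in Fact~\ref{fact}(1) survive restriction to $W$, with or without an atom on the answer variables. Hence $q_W^+$, with these answer variables, is acyclic and free-connex acyclic. Enumerate the answers to $q_W$ by Lemma~\ref{lem:ext}, permitting only constants, and fill the missing positions with wildcards. Do this for all $W$ by increasing number of wildcards. Finally, list the tuple of distinct wildcards (or of $*$'s) if $q$ maps to $\Umc_0$ at all, which is decided during preprocessing by Lemma~\ref{lem:ext} and Fact~\ref{fact}.
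\end{proof}

\section{Conclusion}

For the OMQs in Theorem~\ref{thm:lower}, Proposition~\ref{prop:transfer} and the proof of Theorem~\ref{thm:upper} show that enumerating complete answers is in \dlc\ if and only if enumerating the answers to $q^+(\bar x^+)$ is. This equivalence does not depend on any hardness hypothesis. For minimal partial answers, the right criterion remains open. Proposition~\ref{prop:counter} suggests that, in the presence of self-joins, it must take into account the variables that are forced to coincide when an answer variable is mapped to a null.

\begin{thebibliography}{99}
\small
\bibitem{ALPPW} J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{BHLS} F.~Baader, I.~Horrocks, C.~Lutz, and U.~Sattler. \emph{An Introduction to Description Logic}. Cambridge University Press, 2017.

\bibitem{BDG} G.~Bagan, A.~Durand, and E.~Grandjean. On acyclic conjunctive queries and constant delay enumeration. In \emph{Proc.\ CSL}, 2007.

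\bibitem{BFMY} C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis. On the desirability of acyclic database schemes. \emph{J.~ACM} 30(3), 1983.

\bibitem{BGS} C.~Berkholz, F.~Gerhardt, and N.~Schweikardt. Constant delay enumeration for conjunctive queries: a tutorial. \emph{ACM SIGLOG News} 7(1), 2020.

\bibitem{BOSX} M.~Bienvenu, M.~Ortiz, M.~\v{S}imkus, and G.~Xiao. Tractable queries for lightweight description logics. In \emph{Proc.\ IJCAI}, 2013.

\bibitem{BB} J.~Brault-Baron. \emph{De la pertinence de l'\'enum\'eration: complexit\'e en logiques propositionnelle et du premier ordre}. PhD thesis, Universit\'e de Caen, 2013.

\bibitem{CK20} N.~Carmeli and M.~Kr\"oll. Enumeration complexity of conjunctive queries with functional dependencies. \emph{Theory Comput.\ Syst.} 64, 2020. arXiv:1712.07880.

\bibitem{CK21} N.~Carmeli and M.~Kr\"oll. On the enumeration complexity of unions of conjunctive queries. \emph{ACM Trans.\ Database Syst.} 46(2), 2021.

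\bibitem{CLP} N.~Carmeli, C.~Lutz, and M.~Przyby{\l}ko. Let's play tag: linear time evaluation of conjunctive queries under TGD constraints. arXiv:2603.18709, 2026.

\bibitem{CTGKR} N.~Carmeli, N.~Tziavelis, W.~Gatterbauer, B.~Kimelfeld, and M.~Riedewald. Tractable orders for direct access to ranked answers of conjunctive queries. \emph{ACM Trans.\ Database Syst.} 48(1), 2023. arXiv:2012.11965.

\bibitem{DMPSS} K.~Deeds, T.~C.~Merkl, D.~Paul-Pena, C.~Seshadhri, and V.~Surianarayanan. Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints. arXiv:2612.07381, 2026.

\bibitem{DG} W.~F.~Dowling and J.~H.~Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. \emph{J.~Logic Programming} 1(3), 1984.

\bibitem{EGOS} T.~Eiter, G.~Gottlob, M.~Ortiz, and M.~\v{S}imkus. Query answering in the description logic Horn-$\mathcal{SHIQ}$. In \emph{Proc.\ JELIA}, 2008.

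\bibitem{Fischer} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{LP22} C.~Lutz and M.~Przyby{\l}ko. Efficiently enumerating answers to ontology-mediated queries. In \emph{Proc.\ PODS}, 2022. arXiv:2203.09288.

\bibitem{LP23} C.~Lutz and M.~Przyby{\l}ko. Efficient answer enumeration in description logics with functional roles. In \emph{Proc.\ AAAI}, 2023. Theorem numbers refer to the extended version of November 2022, arXiv:2211.15248.

\bibitem{MH} R.~Mohr and T.~C.~Henderson. Arc and path consistency revisited. \emph{Artificial Intelligence} 28(2), 1986.
\end{thebibliography}

\end{document}
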